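\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fB}{\mathfrak{B}}
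\newcommand{\fH}{\mathfrak{H}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\Spec}{Spec}

\title{Cluster algebra and Hecke modifications of quasimaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cluster algebra, quiver variety, quasimap, Hecke modification}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Zhang and Zhou that the cluster algebra of an oriented-acyclic quiver embeds into the equivariant quasimap quantum cohomology of its quiver variety. The quantum relations come from a Hecke modification at one point of the source curve, and no $I$-function is needed.
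\end{abstract}

\maketitle
\tableofcontents
\setlength{\parskip}{1ex}

\section{Introduction}

\subsection{Motivation and background}

A cluster algebra, in the sense of S. Fomin and A. Zelevinsky \cite{FZ1}, is built from a quiver by repeated mutation. In gauge theory the same operation is known as \emph{Seiberg duality}. From this duality, Benini--Park--Zhao \cite{BPZ} predicted that the Chern polynomials of the tautological bundles on a quiver variety obey the cluster exchange relations in quantum cohomology. He--Zhang \cite{HZ} formulated a precise conjecture and proved it in type $A$. Zhang--Zhou \cite{ZZ} then established a quasimap version for all oriented-acyclic quivers.

Most of the work in \cite{ZZ} goes into the quantum relations. These begin as differential equations for a toric $I$-function. They are carried to the quiver variety by a version with insertions of Webb's abelianization theorem \cite{Web}, combined with a quantum $D$-module argument, and Birkhoff factorization turns them into ring relations. A computation with symmetric functions and the presentation of acyclic cluster algebras in \cite{BFZ} complete the proof. The related results of \cite{GK,ChK} on quiver flag varieties also pass through abelianization. In this paper, we read the relations directly from the moduli spaces that define the quantum product.

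\subsection{Main ideas and results}

Let $\bfQ$ be a finite quiver without loops or oriented $2$-cycles, with gauge nodes $1,\dots,n$ and frozen nodes $n+1,\dots,m$. Its $m\times n$ adjacency matrix is $\widetilde B=(b_{ik})$, where $b_{ik}=\#\{i\to k\}-\#\{k\to i\}$. Let $X$ be the quiver variety for a dimension vector $\bv$ and a generic stability condition $\theta$, and let $\sT$ be the flavor torus (see \S\ref{Sec-quiver}). Denote by $\xi^{(i)}_a$ the Chern roots of the space $V_i$ at the node $i$. Put
\[
c_t(V_i)=\prod_{a=1}^{\bv_i}(t+\xi_a^{(i)}),\qquad V_k^-=\bigoplus_{i\to k}V_i,\qquad V_k^+=\bigoplus_{k\to j}V_j,\qquad \bv_k^\pm=\dim V_k^\pm ,
\]
and let $\delta_t(V_k^\pm,V_k)$ be the polynomial part of $c_t(V_k^\pm)/c_t(V_k)$. We consider the polynomial quasimap quantum cohomology (Def.~\ref{Def-poly}) after the base change
\begin{equation}\label{eqn-R}
R:=\QH_\sT^\poly(X)\otimes_{\bC[Q]}\bC[\zeta_1^{\pm1},\dots,\zeta_m^{\pm1}],\qquad Q^{(k)}\mapsto(-1)^{\bv_k^--\bv_k}\prod_{i=1}^m\zeta_i^{-b_{ik}}.
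\end{equation}
Let $\cA$ be the cluster algebra of $\bfQ$, with initial variables $x_1,\dots,x_m$ and adjacent cluster variables $x_1',\dots,x_n'$ (see \S\ref{Sec-cluster}). We prove the following.

\begin{Theorem}[{\cite[Thm.~1.4, Thm.~4.5]{ZZ}}]\label{Thm-main}
Suppose that $\bfQ$ has no oriented cycles. Then $x_i\mapsto\zeta_i\,c_t(V_i)$, $1\le i\le m$, defines an injective algebra homomorphism $\psi:\cA\hookrightarrow R[t]$. It satisfies
\[
\psi(x_k')=\zeta_k^{-1}\prod_{b_{ik}>0}\zeta_i^{b_{ik}}\cdot\delta_t(V_k^-,V_k)+\zeta_k^{-1}\prod_{b_{ik}<0}\zeta_i^{-b_{ik}}\cdot\delta_t(V_k^+,V_k),\qquad 1\le k\le n.
\]
Its image lies in the subalgebra generated by $\QH^\poly_\sT(X)[t]$, $\zeta_1^{\pm1},\dots,\zeta_n^{\pm1}$ and $\zeta_{n+1},\dots,\zeta_m$.
\end{Theorem}

The main observation is that quasimap stability does not notice a modification of the bundles at a general point of the curve. Such a modification gives a correspondence between the moduli spaces of two different degrees. On each side, the correspondence is the zero locus of a section of an explicit vector bundle over a flag bundle. Pushing forward its virtual class in the two ways gives the two terms of a quantum relation, including the sign (Thm.~\ref{Thm-Hecke}). This one argument replaces $I$-functions, their abelianization, $D$-modules and Birkhoff factorization.

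On the algebraic side, each $c_t(V_i)$ is monic, so $\psi$ is defined at once on all Laurent polynomials, with values in $R(\!(t^{-1})\!)$. No presentation of $\cA$ is needed. Lagrange interpolation shows that $\psi(x_k')$ is a polynomial in $t$, a dimension count extends this to all cluster variables, and injectivity is read from the leading coefficient in $t$.

From \cite{ZZ} we take only definitions. Apart from textbook facts, we use the foundations of quasimap theory, King's stability criterion and the Laurent phenomenon. The ring $\QH^\poly_\sT(X)$ is defined in \cite{ZZ} by generators and relations, so we also prove that these relations present the geometric ring $\QH_\sT(X)$ (Thm.~\ref{Thm-QH}). That step quotes the ordinary cohomology of quiver moduli. We do not treat GIT quotients other than quiver varieties.

\begin{Remark}
Hecke modifications of quasimaps are familiar from actions of Coulomb branch algebras \cite{BDGHK,HKW,Zho,BT}, and our correspondence is borrowed from that setting. The reduction to minuscule cocharacters is as in \cite{Wee}. Reading the exchange relation as a divisibility of polynomials goes back to \cite{BPZ}, and Chen--Kalashnikov \cite[Lemma~2.3]{ChK} prove such a divisibility by Lagrange interpolation for quiver Schubert varieties. Lemma~\ref{Lemma-chamber} begins with an argument of Schofield \cite{Sch}. Lemma~\ref{Lemma-gen} is a variant of \cite[Thm.~1.20]{BFZ}, proved by the method of the starfish lemma \cite[Prop.~6.4.1]{FWZ}; see \cite{MRZ} for the Cohen--Macaulay property in general.
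\end{Remark}

\section{Quasimap quantum cohomology}

The quiver may have oriented cycles in this section.

\subsection{Quiver varieties}\label{Sec-quiver}

Let $V_i=\bC^{\bv_i}$, with $\bv_k\ge1$ at the gauge nodes, and set
\[
\sN=\bigoplus_{i\to j}\Hom(V_i,V_j),\qquad \sG=\prod_{k\le n}GL(V_k),\qquad \sT=\prod_{i>n}(\bC^*)^{\bv_i}.
\]
Let $\sK\subset\sG$ be the diagonal torus and $\sW$ the Weyl group. A character $\theta\in\bZ^n$ of $\sG$ is \emph{generic} if its stable and semistable loci in $\sN$ are equal and nonempty. We write $X=\sN/\!\!/_\theta\sG$ and $X^\ab=\sN/\!\!/_\theta\sK$.

Following \cite{CB}, merge the frozen nodes into a single node $\infty$ of dimension one, with one copy of each arrow for every choice of basis vectors at its frozen ends. A point of $\sN$ is then a representation $M$ of the \emph{merged quiver}, of dimension vector $\alpha=(\bv_1,\dots,\bv_n,1)$. Extend $\theta$ to a linear form with $\theta(\alpha)=0$. King's criterion \cite{Kin} says that $M$ is stable (resp.\ semistable) if and only if $\theta(\dim M')>0$ (resp.\ $\ge0$) for all subrepresentations $0\ne M'\subsetneq M$. A stable $M$ has $\End M=\bC$. For generic $\theta$, therefore, $\sG$ acts freely on the stable locus and $X$ is smooth.

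\subsection{The quantum relations}

Let $S=H^*_{\sK\times\sT}(\pt)=\bC[\xi_a^{(i)}]$. The letter $\lambda$ runs over the weights $\xi_b^{(j)}-\xi_a^{(i)}$ of $\sN$, with multiplicity. We extend a cocharacter $d=(d_a^{(k)})\in\sX_*(\sK)$ by zero at the frozen nodes, and define $\bar d\in\bZ^n$ by $\bar d_k=\sum_ad_a^{(k)}$. Consider Batyrev's binomials \cite{Bat}, with a sign:
\[
r_d:=E_d-Q_\sharp^{\bar d}E_{-d},\qquad E_d:=\prod_\lambda\lambda^{\max(\la\lambda,d\ra,0)},\qquad Q_\sharp^\beta:=\prod_{k}\big((-1)^{\bv_k-1}Q^{(k)}\big)^{\beta_k}.
\]
We also need the $S^\sW$-linear map
\[
\partial:S\to S^\sW,\qquad \partial g:=\frac1\Delta\sum_{w\in\sW}(-1)^{l(w)}\,w\cdot g,\qquad \Delta:=\prod_{k\le n}\prod_{a<b}(\xi_a^{(k)}-\xi_b^{(k)}).
\]
A quasimap $\bP^1\to X^\ab$ of degree $d$ is a generically semistable section of $\bigoplus_\lambda\cO(\la\lambda,d\ra)$. It exists exactly when $\theta$ lies in the cone spanned by those $\lambda|_\sK$ with $\la\lambda,d\ra\ge0$. These $d$ generate the monoid $\Eff(X^\ab)$ of \emph{effective} cocharacters. The ring $\bC[Q]$ is spanned by the $Q^{\bar d}$ with $d$ effective.

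\begin{Definition}[{\cite[\S2.6]{ZZ}}]\label{Def-poly}
The \emph{polynomial quasimap quantum cohomology} is
\[
\QH^\poly_\sT(X):=S^\sW[Q]\big/\big(\partial(gr_d):\ g\in S,\ d\in\Eff(X^\ab)\big).
\]
\end{Definition}

\begin{Lemma}\label{Lemma-binomial}
Let $c\in\sX_*(\sK)$.
\begin{enumerate}[label=\arabic*)]
\item In $S[Q^{\pm1}]$, the element $r_c$ lies in the ideal generated by those $r_d$ for which all entries of $d$ are $0$ or $1$.
\item There is a $d$ such that $d$ and $d-c$ are effective, $\theta(\bar d)\ge\theta(\bar c)$, and
\[
r_c=\frac{E_c}{E_d}\,r_d-Q_\sharp^{\bar c}\,\frac{E_{-c}}{E_{d-c}}\,r_{d-c},\qquad\text{where }\ \frac{E_c}{E_d},\ \frac{E_{-c}}{E_{d-c}}\in S.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
1): We have $r_{-d}=-Q_\sharp^{-\bar d}r_d$. If no weight takes opposite signs on $d$ and $d'$, then $r_{d+d'}=E_{d'}r_d+Q_\sharp^{\bar d}E_{-d}\,r_{d'}$. Now $c$ is the sum of the vectors $1_{c\ge s}$ and $-1_{c\le-s}$ over $s\ge1$. Each of them is obtained by applying a nondecreasing function to the entries of $c$. Since weights are differences of entries, no weight takes opposite signs on two of these vectors.

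2): Put $a_\lambda=\max(\la\lambda,c\ra,0)$, and maximize $\theta(\bar d)$ over the real polyhedron given by $\la\lambda,d\ra\le a_\lambda$ for all $\lambda$. This polyhedron contains $c$. The maximum is finite, because $\theta$ is a nonnegative combination of weights. It is attained at an integral $d$, because the weights form the incidence matrix of a directed graph, which is totally unimodular \cite[Ch.~19]{Schr}.

By optimality, $\theta$ lies in the cone of the weights with $\la\lambda,d\ra=a_\lambda$. Both $d$ and $d-c$ are nonnegative on these weights, so both are effective. The defining inequalities say that $E_d$ divides $E_c$ and that $E_{d-c}$ divides $E_{-c}$. In the asserted identity, the two terms $\pm Q_\sharp^{\bar d}\prod_\lambda\lambda^{a_\lambda-\la\lambda,d\ra}$ cancel, and $r_c$ remains.
\end{proof}

\subsection{Quasimaps and Hecke modifications}\label{Sec-Hecke}

Let $\theta$ be any generic character. A genus zero \emph{$(0+)$-stable quasimap} of degree $\beta\in\bZ^n$ consists of a pointed nodal curve $C$ of genus zero, vector bundles $\cV_k$ on $C$ of rank $\bv_k$ and degree $\beta_k$, and a section of
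\[
\cN=\bigoplus_{i\to j}\mathcal Hom(\cV_i,\cV_j),\qquad\text{where }\cV_i=V_i\otimes\cO_C\text{ for }i>n.
\]
The section must be $\theta$-stable away from finitely many smooth unmarked points. Every component of $C$ must have at least two special points, and $L_\theta=\bigotimes_k(\det\cV_k)^{\theta_k}$ must have positive degree on the components with exactly two.

By \cite[\S4]{CKM}, the moduli stacks of quasimaps are Deligne--Mumford, and their evaluation maps $\ev_i$ to $X$ are proper. They carry $\sT$-equivariant virtual classes. These are defined by the obstruction theory $(R\pi_*\cN)^\vee$ relative to the smooth stack of pointed curves with bundles, where $\pi$ is the universal curve.

Write $\cM_\beta$ for the moduli stack with three markings. There is an $\epsilon>0$ such that
\begin{equation}\label{eqn-support}
\cM_\beta\ne\emptyset\quad\Longrightarrow\quad\theta(\beta)\ge\epsilon\|\beta\|.
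\end{equation}
Indeed, by King's criterion, $\theta$-stable points are $\eta$-stable for all rational $\eta$ in a fixed neighborhood of $\theta$. On each component of $C$, a semi-invariant then gives a nonzero section of a positive power of $L_\eta$. Hence $\eta(\beta)\ge0$ for all these $\eta$.

A curve in $\cM_\beta$ consists of a \emph{central component} and three chains, possibly empty, leading to the markings. Identify the central component with $\bP^1$ so that its special points are $1,0,\infty$ in this order, and let $q$ be its point $-1$. An element $f\in S^\sW$ defines a characteristic class $f_q$ of the fibers $\cV_i|_q$. For $\gamma_1,\gamma_2\in H^*_\sT(X)$, set
\[
\Omega_f(\gamma_1,\gamma_2):=\sum_{\beta\in\bZ^n}Q^\beta\,\ev_{1*}\big(f_q\cdot\ev_2^*\gamma_1\cdot\ev_3^*\gamma_2\cap[\cM_\beta]_\vir\big),
\]
and extend linearly in $Q$. This is symmetric in $\gamma_1,\gamma_2$, by the involution $z\mapsto1/z$ of $\bP^1$. Since $\cM_0=X$, its constant term is $f|_X\cdot\gamma_1\gamma_2$.

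\begin{Theorem}\label{Thm-Hecke}
We have $\Omega_{\partial(gr_d)}=0$ for all $g\in S$ and all $d\in\sX_*(\sK)$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{Lemma-binomial} 1) and the $\sW$-symmetry, we may assume that $d^{(k)}=(1,\dots,1,0,\dots,0)$ for every $k$.

Let $\fB$ be the stack of three-pointed curves of the above shape with bundles $(\cV_k)$. Let $p:\fH\to\fB$ be the bundle of complete flags in the fibers $\cV_k|_q$, $k\le n$. We let $\xi^{(k)}_1,\xi_2^{(k)},\dots$ act as the first Chern classes of the graded pieces, starting from the top quotient. Let $A_k$ be the quotient of rank $\bar d_k$ in the flag, and define the Hecke modification $\cV_k'=\ker(\cV_k\to A_k)$. At frozen nodes, take $A_i=0$ and $\cV_i'=\cV_i$. The coordinate on the central component trivializes $T_q^*C$, so there are exact sequences
\[
0\to B_i\to\cV_i|_q\to A_i\to0,\qquad 0\to A_i\to\cV_i'|_q\to B_i\to0 .
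\]
The flags in $A_k$ and $B_k$ give a complete flag in $\cV'_k|_q$. Conversely, this flag recovers the original data, as $\cV_k(-q)=\ker(\cV_k'\to B_k)$. Thus the map $p':\fH\to\fB$ given by $(\cV_k')$ is also a bundle of complete flags, in which the blocks $A_k$ and $B_k$ occur in the opposite order. Exchanging the blocks multiplies $\Delta$ by $\prod_k(-1)^{\bar d_k(\bv_k-\bar d_k)}$. The Gysin formula for flag bundles therefore reads
\begin{equation}\label{eqn-Gysin}
p_*h=(\partial h)_q,\qquad p'_*h=(-1)^{\sum_k\bar d_k(\bv_k-1)}(\partial h)_q,\qquad h\in S.
\end{equation}

Form $\cN'$ from the $\cV_i'$, and let $\cN^\circ=\cN\cap\cN'$ be the bundle of maps that preserve both $\cV$ and $\cV'$. In a local frame adapted to the flags, $\cN'$ differs from $\cN$ in two ways: the block $B_i\to A_j$ must vanish at $q$, and the block $A_i\to B_j$ may have a simple pole. Hence the quotients $\cN/\cN^\circ$ and $\cN'/\cN^\circ$, both supported at $q$, are
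\[
F=\bigoplus_{i\to j}\Hom(B_i,A_j)\qquad\text{and}\qquad F'=\bigoplus_{i\to j}\Hom(A_i,B_j).
\]
Their equivariant Euler classes are $E_d$ and $E_{-d}$.

Fix $\beta\in\bZ^n$. Let $Z$ be the stack of points of $\fH$ together with a section of $\cN^\circ$ which, viewed in $\cN$, is a stable quasimap of degree $\beta$. The modification only affects the point $q$, which lies on a component with three special points. So it is equivalent to ask that the section, viewed in $\cN'$, be a stable quasimap of degree $\beta-\bar d$. We obtain closed embeddings
\[
\cM_\beta\times_{\fB,p}\fH\ \xleftarrow{\ \iota\ }\ Z\ \xrightarrow{\ \iota'\ }\ \cM_{\beta-\bar d}\times_{\fB,p'}\fH
\]
onto the zero loci of the tautological sections of $F$ and $F'$. The evaluation maps of the two sides agree on $Z$.

Give $Z$ the obstruction theory $(R\pi_*\cN^\circ)^\vee$ relative to $\fH$. Then
\begin{equation}\label{eqn-two-ways}
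\iota_*[Z]_\vir=E_d\cap p^*[\cM_\beta]_\vir,\qquad \iota'_*[Z]_\vir=E_{-d}\cap p'^*[\cM_{\beta-\bar d}]_\vir .
\end{equation}
This is the functoriality of virtual classes \cite[\S7]{BF}. Concretely, take a two-term resolution of $\cN^\circ$ by $\pi$-acyclic bundles, and push it out along $\cN^\circ\to\cN$. This presents $R\pi_*\cN$ as a complex of vector bundles $[P^0\to P^1]$ with a surjection $P^0\to F$, and presents $R\pi_*\cN^\circ$ as $[\ker(P^0\to F)\to P^1]$. The classes $p^*[\cM_\beta]_\vir$ and $[Z]_\vir$ are the localized Euler classes of $P^1$ on an open part of the total space of $P^0$ and of this subbundle, respectively. The subbundle is cut out by a regular section of $F$, which gives the first formula. The second is proved in the same way.

Finally, push $g\cdot\ev_2^*\gamma_1\cdot\ev_3^*\gamma_2\cap[Z]_\vir$ forward along $\ev_1$, once through $\iota$ and once through $\iota'$. Multiply by $Q^\beta$ and sum over $\beta$. By \eqref{eqn-Gysin} and \eqref{eqn-two-ways}, we get $\Omega_{\partial(gE_d)}=Q_\sharp^{\bar d}\,\Omega_{\partial(gE_{-d})}$.
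\end{proof}

\subsection{$\QH_\sT(X)$ via Hecke modifications}

In this subsection we check that Def.~\ref{Def-poly} describes the geometric ring. The later sections do not depend on it. As in \cite{ZZ}, we assume here that $\theta$ is also generic for $\sK$, so that $\theta(\bar d)>0$ for every effective $d\ne0$. Splitting the bundles on each component of $C$ shows that $Q^\beta\in\bC[Q]$ whenever $\cM_\beta\neq\emptyset$.

The \emph{quasimap quantum cohomology} $\QH_\sT(X)$ is $H_\sT^*(X)[\![Q]\!]$ with the product $\gamma_1*\gamma_2=\Omega_1(\gamma_1,\gamma_2)$. It is associative by the splitting axiom \cite[\S2.3.3]{CK}: over a boundary point of $\overline M_{0,4}$, the four-pointed virtual class is obtained by gluing two three-pointed classes along the diagonal of $X$ and summing over their degrees. As a deformation of the cup product, $*$ has a unit $\one=1+O(Q)$.

\begin{Theorem}\label{Thm-QH}
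The map $\kappa(f)=\Omega_f(\one,\one)$ induces a ring isomorphism $S^\sW[\![Q]\!]/\cJ\cong\QH_\sT(X)$, where $\cJ$ is generated by the relations in Def.~\ref{Def-poly}.
\end{Theorem}

\begin{proof}
Multiplicativity follows from the usual degeneration argument (cf.\ \cite{PSZ}). Let $U$ be the smooth connected variety of stable four-pointed rational curves with two smooth unmarked points $q_1,q_2$, which may coincide. These points lift to any quasimap with the given stabilization. Insert $f$ at $q_1$, $g$ at $q_2$ and $\gamma_1,\gamma_2,\gamma_3$ at three markings, and push forward to $X\times U$ using the remaining marking. The result has the same restriction to all points of $U$. Take a nodal curve, first with $q_1,q_2$ on different components and then with $q_1=q_2$. The splitting axiom gives
\[
\Omega_f(\Omega_g(\gamma_1,\gamma_2),\gamma_3)=\Omega_{fg}(\gamma_1*\gamma_2,\gamma_3).
\]
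Applying this twice, we get $\kappa(f)*\kappa(g)=\Omega_f(\one,\kappa(g))=\kappa(fg)$. By Thm.~\ref{Thm-Hecke}, $\kappa$ vanishes on $\cJ$.

Set $Q$ and the equivariant parameters to zero. Then $\kappa$ becomes the restriction $H_\sG^*(\pt)\to H^*(X)$. By \cite[Thm.~5.1, Thm.~8.1]{FR} for the merged quiver, this map is onto, and its kernel is spanned by the classes pushed forward from pairs consisting of a representation and a destabilizing subrepresentation. These classes have the form $\partial(gE_c)$ with $\theta(\bar c)>0$. By Lemma~\ref{Lemma-binomial} 2), $E_c$ is a multiple of $E_d=r_d|_{Q=0}$ for some effective $d\ne0$. So our map is an isomorphism after this specialization.

By Leray--Hirsch, $H^*_\sT(X)$ is free over $H_\sT^*(\pt)$. The graded Nakayama lemma then gives an isomorphism at $Q=0$. The theorem follows by successive approximation in $\theta(\beta)$, since $\cJ$ is closed in the complete Noetherian ring $S^\sW[\![Q]\!]$.
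\end{proof}

\section{Quasimap quantum cohomology after base change}

By Lemma~\ref{Lemma-binomial} 2), the ring \eqref{eqn-R} has a presentation in which $\theta$ does not appear:
\begin{equation}\label{eqn-R-all}
R=S^\sW[\zeta^{\pm1}]\big/\big(\partial(gr_d):\ g\in S,\ d\in\sX_*(\sK)\big).
\end{equation}

\subsection{Relations among Chern polynomials}

\begin{Proposition}\label{Prop-exchange}
Fix a gauge node $k$, and put $u=\prod_i\zeta_i^{-b_{ik}}$. In $R[t]$ we have
\[
c_t(V_k^-)+u\,c_t(V_k^+)=c_t(V_k)\cdot\big(\delta_t(V_k^-,V_k)+u\,\delta_t(V_k^+,V_k)\big).
\]
\end{Proposition}

\begin{proof}
Call the left side $\Phi(t)\in S^\sW[\zeta^{\pm1}][t]$, and write $\xi_a=\xi_a^{(k)}$. We must show that the remainder of $\Phi$ on division by $c_t(V_k)$ vanishes in $R[t]$. By Lagrange interpolation, this remainder is
\[
\sum_a\Phi(-\xi_a)\prod_{b\ne a}\frac{t+\xi_b}{\xi_b-\xi_a}=\frac{\bv_k}{|\sW|}\,\partial\big(g\,\Phi(-\xi_1)\big),\qquad g=\Delta\prod_{b\ne1}\frac{t+\xi_b}{\xi_b-\xi_1}\in S[t].
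\]
Let $d$ have the single nonzero entry $d_1^{(k)}=1$. Then $(-1)^{\bv_k^-}E_d$ and $E_{-d}$ are the values of $c_t(V_k^-)$ and $c_t(V_k^+)$ at $t=-\xi_1$. Moreover, $Q_\sharp^{\bar d}=-(-1)^{\bv_k^-}u$ by \eqref{eqn-R}. Hence $\Phi(-\xi_1)=(-1)^{\bv_k^-}r_d$, and the remainder vanishes by \eqref{eqn-R-all}.
\end{proof}

\subsection{Variation of GIT}

We next show that $R$ imposes no relation on the $\zeta_i$. For this we choose a stability condition adapted to the base change. The following lemma is only needed when $\widetilde B$ has rank less than $n$; otherwise a multiple of $\theta$ will do.

\begin{Lemma}\label{Lemma-chamber}
If $\bfQ$ has no oriented cycles, then there is a $\bw\in\bZ^m$ such that the character $\theta_\bw(\beta):=\bw\cdot\widetilde B\beta$ is generic.
\end{Lemma}

\begin{proof}
Let $\chi(a,b)=\sum_ia_ib_i-\sum_{i\to j}a_ib_j$ be the Euler form of the merged quiver, which computes $\dim\Hom-\dim\Ext^1$. Let $M$ be a general point of $\sN$. It is $\theta$-stable, so $\End M=\bC$. Let $0\ne M'\subsetneq M$ be a subrepresentation, and put $a=\dim M'$ and $b=\alpha-a$.

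Points of $\sN$ with a chosen subrepresentation of dimension $a$ form a vector bundle over a product of Grassmannians, of total dimension $\dim\sN+\chi(a,b)$. It dominates $\sN$ because $M$ is general, so $\chi(a,b)\ge0$. On the other hand, $\End M=\bC$ forces $\Hom(M/M',M')=0$ and $\Ext^1(M/M',M')\ne0$, so $\chi(b,a)<0$. Thus $M$ is stable for the form $\chi(-,\alpha)-\chi(\alpha,-)$. Its value at the node $k$ is $\bv_k^--\bv_k^+$, so this form is $\theta_\bv$.

Choose $\bw\in\bQ^m$ so close to $\bv$ that $M$ is $\theta_\bw$-stable. Choose it also outside the finitely many hyperplanes $\bw\cdot\widetilde B\beta=0$ with $0\le\beta_k\le\bv_k$ and $\widetilde B\beta\ne0$, and then clear denominators. Suppose that some point of $\sN$ is strictly $\theta_\bw$-semistable. One of its stable factors vanishes at $\infty$. The dimension vector $\beta$ of this factor has connected support, and $\theta_\bw(\beta)=0$ implies $\widetilde B\beta=0$.

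If the support has more than one node, then a source $i$ of the support has $(\widetilde B\beta)_i>0$, a contradiction. If the support is one node $k$, then $\widetilde B\beta=0$ says that $k$ meets no arrow, which contradicts $\End M=\bC$.
\end{proof}

\begin{Proposition}\label{Prop-zeta}
If $\bfQ$ has no oriented cycles, then $\bC[\zeta^{\pm1}]\to R$ is injective.
\end{Proposition}

\begin{proof}
Take $\bw$ as in Lemma~\ref{Lemma-chamber}, and form the series $\Omega_f(1,1)$ for the nonempty quiver variety $X'=\sN/\!\!/_{\theta_\bw}\sG$. Give $\zeta_i$ the weight $-\bw_i$, so that the image of $Q^\beta$ has weight $\theta_\bw(\beta)$. By \eqref{eqn-support}, only finitely many $\beta$ contribute to each weight, and every contributing $\beta\ne0$ has positive weight. We may therefore substitute \eqref{eqn-R} into the series.

By Thm.~\ref{Thm-Hecke} and \eqref{eqn-R-all}, this defines a $\bC[\zeta^{\pm1}]$-linear map from $R$ to formal series in $\zeta^{\pm1}$ with coefficients in $H_\sT^*(X')$. It sends $1$ to $1$ plus terms of positive weight. So it preserves the lowest weight part of any nonzero $h\in\bC[\zeta^{\pm1}]$, and $h\neq0$ in $R$.
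\end{proof}

\begin{Remark}
Lemmas~\ref{Lemma-binomial} 2) and~\ref{Lemma-chamber} cover two situations that the argument in \cite{ZZ} passes over. First, neither sign of the cocharacter in Prop.~\ref{Prop-exchange} need be effective. For $[1]\to(1)\to(1)$, with the first node frozen and $\theta=(1,1)$, the effective cone is $0\le d_1\le d_2$. Second, expansions in $Q$ need not survive the base change. Take gauge nodes $1,2$, arrows $3\to1\to4$ and $3\to2\to4$, all dimensions equal to one, and $\theta=(1,-1)$. Then the effective monomial $Q^{(1)}/Q^{(2)}$ is sent to $1$.
\end{Remark}

\section{Cluster algebras and quasimap $\QH$}

\subsection{Cluster algebras}\label{Sec-cluster}

Mutation at a gauge node $k$ changes $\widetilde B$ by the rule of \cite{FZ1}, and replaces $x_k$ with
\[
x_k'=\frac{M_k^-+M_k^+}{x_k},\qquad M_k^-=\prod_{i\to k}x_i,\qquad M_k^+=\prod_{k\to j}x_j .
\]
The \emph{cluster variables} are $x_1,\dots,x_n$ and all the elements obtained by iterating this operation. Together with the frozen variables $x_{n+1},\dots,x_m$, they generate the \emph{cluster algebra} $\cA$. The \emph{strong Laurent phenomenon} \cite[Prop.~11.2]{FZ2} states that
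\begin{equation}\label{eqn-Laurent}
\cA\subset\bZ[x_1^{\pm1},\dots,x_n^{\pm1},x_{n+1},\dots,x_m],
\end{equation}
and that the same holds with any other cluster in place of $x_1,\dots,x_n$.

The frozen variables are not inverted here, because a monic polynomial of positive degree is not a unit in $R[t]$. They are inverted in \cite{BFZ}, so we prove the generation statement directly.

\begin{Lemma}\label{Lemma-gen}
If $\bfQ$ has no oriented cycles, then $\cA\subset\bC[x_1,\dots,x_m,x_1',\dots,x_n']$.
\end{Lemma}

\begin{proof}
For each gauge node $k$, add a frozen node with variable $y_k$ and a single arrow to $k$. Setting all $y_k=1$ takes the new exchange relations to the old ones, and hence the new cluster variables to the old ones. So it suffices to show that every new cluster variable $z$ lies in
\[
L=\bC[x_1,\dots,x_m,x_1',\dots,x_n',y_1^{\pm1},\dots,y_n^{\pm1}]\big/(x_kx_k'-y_kM_k^--M_k^+:\ 1\le k\le n).
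\]
For a set $\Sigma$ of nodes of $\bfQ$, let $Y_\Sigma\subset\Spec L$ be the locus where $x_i=0$ exactly for $i\in\Sigma$. For fixed $x$, the $k$-th equation involves only $(x_k',y_k)$. Its solution set has dimension at most one, unless $x_k=M_k^-=M_k^+=0$. This exception means that $k$ lies in $\Sigma$ and is neither a source nor a sink of the full subquiver on $\Sigma$. By acyclicity, at least $\min(|\Sigma|,2)$ nodes of $\Sigma$ are sources or sinks. Therefore
\[
\dim Y_\Sigma\le(m-|\Sigma|)+n+\big(|\Sigma|-\min(|\Sigma|,2)\big)=m+n-\min(|\Sigma|,2).
\]
It follows that $L$ is a complete intersection of dimension $m+n$, hence Cohen--Macaulay, and that $x_1\cdots x_m$ is not a zero divisor. In particular, $L\subset\bC[x^{\pm1},y^{\pm1}]$.

Apply \eqref{eqn-Laurent} to the initial cluster and to its $n$ neighbors. It shows that $z$ is regular on $\Spec L$ away from the $Y_\Sigma$ with $|\Sigma|\ge2$ and the loci $Y_{\{k\}}\cap\{x_k'=0\}$. All of these have codimension at least two, since $x_k'$ is unconstrained on $Y_{\{k\}}$. Functions on a Cohen--Macaulay variety extend across such loci, so $z\in L$.
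\end{proof}

\subsection{From cluster to $\QH_\sT$}

\begin{proof}[Proof of Thm.~\ref{Thm-main}]
The monic polynomials $c_t(V_i)$ are units in $R(\!(t^{-1})\!)$, so there is a homomorphism
\[
\psi:\bC[x_1^{\pm1},\dots,x_m^{\pm1}]\to R(\!(t^{-1})\!),\qquad x_i\mapsto\zeta_i\,c_t(V_i).
\]
Give $x_i$ the degree $\bv_i$. If $f\ne0$ has top homogeneous part $f_D$, of degree $D$, then the coefficient of $t^D$ in $\psi(f)$ is $f_D(\zeta)$. This is nonzero by Prop.~\ref{Prop-zeta}, so $\psi$ is injective. By \eqref{eqn-Laurent}, we may restrict $\psi$ to $\cA$.

With $u$ as in Prop.~\ref{Prop-exchange}, we have
\[
\psi(x_k')=\zeta_k^{-1}\prod_{b_{ik}>0}\zeta_i^{b_{ik}}\cdot\frac{c_t(V_k^-)+u\,c_t(V_k^+)}{c_t(V_k)} .
\]
That proposition gives the stated formula for $\psi(x_k')$, and in particular $\psi(x_k')\in R[t]$. Lemma~\ref{Lemma-gen} now shows that $\psi(\cA)\subset R[t]$. Finally, by \eqref{eqn-Laurent}, the $t$-coefficients of every element of $\psi(\cA)$ lie in the image of $S^\sW[\zeta_1^{\pm1},\dots,\zeta_n^{\pm1},\zeta_{n+1},\dots,\zeta_m]$. This proves the last assertion.
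\end{proof}

\begin{Remark}
We have shown that $\psi$ is injective on the whole Laurent polynomial ring. So if one prefers to invert the frozen variables, the same map embeds that cluster algebra into $R[t][\,c_t(V_i)^{-1}:i>n\,]$.
\end{Remark}

\end{document}
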